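\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{Scattering and its failure for the Klein--Gordon equation\\ at silent Bianchi singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ein}{Ein}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We study the Klein--Gordon equation near a silent singularity of a Bianchi spacetime. Ringstr\"om [Comm. Math. Phys. 372 (2019)] proposed the conjecture that, in harmonic time $s$, every solution satisfies $u'\to u_1$ and $u-su_1\to u_0$.

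We prove the first assertion whenever the energy density is bounded below. We disprove the second one for vacuum spacetimes of types VIII and IX, where the remainder can exceed any prescribed $o(s)$. We also give a necessary and sufficient condition for the second assertion, under which $(u_0,u_1)$ parametrise all solutions. It holds for almost every Mixmaster spacetime, and there generic waves blow up like $|\log t|^{2+o(1)}$.
\end{abstract}

\section{Introduction}\label{sec1}
Let $G$ be a connected three-dimensional Lie group with a left-invariant frame $e_1,e_2,e_3$ and dual frame $e^1,e^2,e^3$. A Bianchi spacetime is $G\times(t_-,t_+)$ with a metric
\[
 g=-\d t^2+a_{ij}(t)\,e^i\otimes e^j ,
\]
where $a(t)$ is smooth and positive definite. We put $V=\sqrt{\det a}$ and denote the mean curvature by $\theta=\partial_t\log V$. The harmonic time $s$ is defined by $\d s=-\d t/V$, and a prime stands for $\partial_s$. Finally,
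\begin{equation}
 W=V^2a^{-1},\qquad \omega=\|W\|^{1/2}.
\end{equation}
Thus $\omega(s)$ is the largest speed of light with respect to the frame and the time $s$.

For a constant $m\ge0$ we consider smooth real solutions of $\Box_gu=m^2u$, that is, of
\begin{equation}\label{eq:KG}
 u''=V^2\Delta_{a}u-m^2V^2u,
\end{equation}
and compare them with the solutions $u_0+su_1$ of $u''=0$. Our assumptions on the background are
\begin{description}
\item[(A1)] $\theta>0$ near $t_-$, and $V\to0$, $s\to\infty$ as $t\to t_-$;
\item[(A2)] the component $\Ein(\partial_t,\partial_t)$ of the Einstein tensor is bounded below near $t_-$;
\item[(A3)] the singularity is \emph{silent}: $\int^\infty\omega\,\d s=\int_{t_-}\|a^{-1/2}\|\,\d t<\infty$.
\end{description}
Condition (A2) allows any matter with non-negative energy density and any cosmological constant. We fix the origin of $s$ so that $s\ge1$ lies in the region described by (A1) and (A2).

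Ringstr\"om \cite{Rin19} showed for large classes of such backgrounds that there are $u_0,u_1\in C^\infty(G)$ with
\begin{subequations}\label{eq:conj}
\begin{align}
 u'(s)&\to u_1,\label{eq:conj1}\\
 u(s)-su_1&\to u_0\label{eq:conj2}
\end{align}
\end{subequations}
as $s\to\infty$, locally uniformly with all derivatives. (His time is $\sigma=-s/3$, up to a constant.) In the abstract of that paper he put forward the conjecture that \eqref{eq:conj} holds at \emph{every} silent singularity of a Bianchi spacetime. The first half of this is true.

\begin{thm}\label{thm1}
Assume (A1)--(A3). Then every solution of \eqref{eq:KG} satisfies \eqref{eq:conj1} for some $u_1\in C^\infty(G)$. For compact $\mathcal K\subset G$, $k\ge0$ and $s\ge2$,
\begin{equation}\label{eq:rate}
 \|u'(s)-u_1\|_{C^k(\mathcal K)}\le C\Big(\int_{s/2}^\infty\omega(r)\,\d r\Big)^2 .
\end{equation}
In particular $u(s)-su_1=o(s)$.
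\end{thm}

Our main result is that the second half is false, even in vacuum, and that the bound $o(s)$ cannot be improved at all.

\begin{thm}\label{thm2}
Let $G$ have Lie algebra $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$ (Bianchi type IX or VIII), and let $\gamma(s)>0$ tend to $0$ as $s\to\infty$. Then there is a Ricci-flat Bianchi spacetime over $G$ satisfying (A1)--(A3) with the following property. For every $m\ge0$ and an open dense set of Cauchy data in $C_c^\infty(G)^2$,
\begin{equation}
 \limsup_{s\to\infty}\frac{\|u(s)-su_1\|_{L^2(G)}}{s\,\gamma(s)}=\infty,
\end{equation}
and \eqref{eq:conj2} fails.
\end{thm}

\begin{rem}
The condition that has to be added to silence is
\begin{description}
\item[(A4)] $\int^\infty s^2\omega(s)^2\,\d s<\infty$.
\end{description}
Theorem~\ref{thm:scat} shows that it is necessary and sufficient for \eqref{eq:conj2}, and that under it the Cauchy data correspond bijectively to the pairs $(u_0,u_1)$. By Theorem~\ref{thm:ae}, almost every vacuum spacetime of type VIII or IX has $\omega=\exp(-s^{1/2+o(1)})$. The backgrounds of Theorem~\ref{thm2} therefore form a null set.
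\end{rem}

\begin{expl}
On $G=\R^3$ take $a=\diag(s^be^{-2s},s^{-b},s^{-b})$ with $b>0$. Then (A1) holds, and for large $s$ we have $4V^2\Ein(\partial_t,\partial_t)=4b/s-b^2/s^2>0$ and $\omega=s^{-b}$. So (A3) means $b>1$ and (A4) means $b>3/2$. Here the matter is simply defined by the metric. The difficulty in Theorem~\ref{thm2} is to reach the gap between (A3) and (A4) with a solution of the vacuum equations.\hfill$\square$
\end{expl}

Waves near Kasner and other non-oscillatory singularities are well understood; see \cite{AFF19}, \cite{Rin20}, \cite{Li24}. The later results \cite{Rin21}, \cite{FG23} use stronger, uniform notions of silence and do not decide the conjecture. In \cite{Rin19} the asymptotics \eqref{eq:conj} are deduced from an energy estimate and additional hypotheses on the coefficients. The step from the energy bound to convergence is of the same kind here. What is new on the linear side is that (A1)--(A3) suffice for \eqref{eq:conj1}, that (A4) is necessary for \eqref{eq:conj2}, and that bijectivity holds on oscillatory backgrounds. For generic vacuum solutions of types VIII and IX, \eqref{eq:conj} is obtained in \cite{Rin19} from unpublished estimates of Brehm. Theorem~\ref{thm:ae} does not use these estimates, and it also gives the rates.

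The backgrounds are built from the bounces and eras of Belinskii, Khalatnikov and Lifshitz \cite{BKL70}. Solutions following prescribed sequences of eras were constructed in \cite{Beg10}, \cite{LHWG11}, \cite{RT10}, \cite{BD23} under growth restrictions on the lengths of the eras. Our lengths grow like a tower of exponentials. Brehm \cite{Bre16} proved that almost every solution is silent. From his work we take the use of polar coordinates near the Taub points, the quotient that measures the contribution of an era to $\int\omega$, and the idea of using phase space volume. The almost conserved quantity $J$ below is a form of the adiabatic invariant of the billiard picture \cite{Mis69}, \cite{DHN03}.

Theorem~\ref{thm1} is proved next. Section~\ref{sec2} constructs the backgrounds, Section~\ref{sec3} contains the scattering criterion and the proof of Theorem~\ref{thm2}, and Section~\ref{sec4} applies the criterion to typical Mixmaster spacetimes. We write $f\lesssim h$ for $f\le Ch$.

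\subsection{Proof of the first order asymptotics}
We first show that $W$ is almost decreasing. The scalar curvature $\bar S$ of $a$ is non-positive unless the Lie algebra is $\mathfrak{su}(2)$; see \cite{Mil76}. In that case use a basis with $[e_j,e_k]=e_i$ for cyclic $(i,j,k)$. If $x_1,x_2,x_3$ are the eigenvalues of $a$, then
\[
 \bar S=\frac{4x_1x_2-(x_3-x_1-x_2)^2}{2x_1x_2x_3}\le\frac2{x_3}.
\]
So $\bar S\lesssim\|a^{-1}\|$ in all cases. Let $\bar k=\frac12\partial_ta$. Since $\|a^{-1}\|\to\infty$, the Gauss equation and (A2) give
\[
 |\bar k|_a^2=\theta^2+\bar S-2\Ein(\partial_t,\partial_t)\le\theta^2+C\|a^{-1}\|.
\]
As $\theta>0$, it follows that $\bar k\le(\theta+C\|a^{-1/2}\|)a$. Therefore
\begin{equation}\label{eq:W}
 W'=2V^3a^{-1}(\bar k-\theta a)a^{-1}\le C\omega W .
\end{equation}
By (A3) this implies
\begin{equation}\label{eq:mono}
 \omega(r)\lesssim\omega(s)\quad(r\ge s\ge1),\qquad\quad
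 s\,\omega(s)\lesssim\int_{s/2}^s\omega\,\d r\to0 .
\end{equation}
Note also that $V^2=(\det W)^{1/2}\le\omega^3$.

Give $G$ the left-invariant metric in which the $e_i$ are orthonormal. Let $\langle\cdot,\cdot\rangle$ be the associated $L^2$ product and $\|\cdot\|_k$ the $H^k$ norm. In the region $s\ge1$ causal curves travel a distance at most $r_0=\int_1^\infty\omega\,\d s$. By finite propagation speed it suffices to treat compactly supported data, and then $u(s)$ is supported in one compact set for all $s\ge1$. Constants may depend on this set.

Let $E^2=\|u'\|_0^2+W^{ij}\langle e_iu,e_ju\rangle$. From \eqref{eq:KG} and \eqref{eq:W} we get
\[
 (E^2)'\lesssim\omega E^2+\omega^3\|u\|_0E .
\]
For $s\ge s_0\ge1$ we also have $\|u(s)\|_0/s\le\|u(s_0)\|_0/s_0+\sup_{[s_0,s]}E$. Since $\omega+s\omega^3$ is integrable, Gronwall's lemma bounds $E(s)+\|u(s)\|_0/s$ by a constant times its value at $s_0$. The right-invariant vector fields are Killing fields, so they commute with the equation, and they form a frame. Applying the bound to the corresponding derivatives of $u$, and using $\omega(s_0)\lesssim1/s_0$, we find
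\[
 \|u'(s)\|_k+s^{-1}\|u(s)\|_k\lesssim\|u'(s_0)\|_k+s_0^{-1}\|u(s_0)\|_{k+1}.
\]
We insert this into \eqref{eq:KG} and obtain, uniformly in $s\ge s_0\ge1$,
\begin{equation}\label{eq:upp}
 \|u''(s)\|_k\lesssim s\,\omega(s)^2\big(\|u'(s_0)\|_{k+2}+s_0^{-1}\|u(s_0)\|_{k+3}\big).
\end{equation}
By \eqref{eq:mono}, $\int_s^\infty r\omega^2\,\d r\lesssim(\int_{s/2}^\infty\omega\,\d r)^2$. Sobolev embedding now gives \eqref{eq:rate}.\hfill$\square$

\section{Construction of backgrounds}\label{sec2}
Let $a=\diag(|x_1|,|x_2|,|x_3|)$ with all $x_i\ne0$, and let $[e_j,e_k]=(\sgn x_i)e_i$ for cyclic $(i,j,k)$. Equal signs give type IX and mixed signs give type VIII. From now on $\{i,j,k\}=\{1,2,3\}$ and
\[
 Q(z)=z_1^2+z_2^2+z_3^2-2(z_1z_2+z_2z_3+z_3z_1)=(z_i-z_j-z_k)^2-4z_jz_k .
\]
The vacuum equations are
\begin{equation}\label{eq:vac}
 x_i'=x_i(p_i-p_j-p_k),\qquad p_i'=-x_i(x_i-x_j-x_k),\qquad Q(p)+Q(x)=0 ;
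\end{equation}
see \cite[(1.1) and Proposition 2.1]{RT10}, where $\beta_i=x_i$ and $\alpha_i=p_i-p_j-p_k$. The differential equations conserve $Q(p)+Q(x)$. Put $P=p_1+p_2+p_3$ and $w_i=|x_jx_k|$. Then $W=\diag(w_i)$, $\omega^2=\max w_i$ and
\begin{equation}\label{eq:basic}
 w_i'=-2p_iw_i,\qquad |p_i'+x_i^2|\le w_j+w_k,\qquad (V^2)'=-PV^2,\qquad P'=Q(p).
\end{equation}

Let $\mathcal C$ be the set of $(x,p)$ which satisfy the constraint, $x_1x_2x_3\neq0$ and $P>0$. We have $-Q(x)\le3|x_1x_2x_3|^{2/3}$ for all real $x$; see \cite[Section 1]{RT10}. Hence $-P^2/3\le P'\le3V^{4/3}$. Moreover,
\begin{equation}\label{eq:Qp}
 Q(p)=2|p|^2-P^2=(p_j-p_k)^2+3p_i^2-2p_iP .
\end{equation}
For data in $\mathcal C$ at $s=0$ these facts give, one after the other,
\begin{equation}\label{eq:apriori}
 P\ge\frac{P(0)}{1+P(0)s/3},\qquad V^{2/3}\lesssim\frac1{1+s},\qquad P\lesssim1,\qquad |p|\lesssim1,\qquad p_i\ge-V^{2/3}.
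\end{equation}
The constants are locally uniform in the data. So the solution exists for all $s\ge0$, and the spacetime satisfies (A1) and (A2). We will also need
\begin{equation}\label{eq:J}
 J=\sum_ip_i\log\frac P{|x_i|},\qquad\text{for which}\qquad J'=\sum_ip_i'\log\frac P{|x_i|}.
\end{equation}
The other terms of $J'$ add up to $P'-Q(p)=0$.

System \eqref{eq:vac} is invariant under permutations of the indices and under the scaling $(x,p)(s)\mapsto c\,(x,p)(cs)$, $c>0$. The integral of $\omega$ along a piece of orbit is invariant under both, and $J$ is homogeneous of degree one. All estimates below hold for every choice of signs.

In a long era one momentum, say $p_1$, is small and almost constant. The era then contributes about $\sqrt{w_1}/p_1$ to $\int\omega$, and it makes $s\omega$ at least of this size. We will prescribe this quotient, up to a bounded factor, in infinitely many eras. Three kinds of pieces of orbit are needed.

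\subsection{Consideration of a single bounce}
A point of $\mathcal C$ is a \emph{peak} of type $(i,j,k)$ if $p_i=p_j+p_k$ and $p_j,p_k>0$. To a peak we attach the scale-invariant numbers
\[
 \kappa=\sqrt{p_j/p_k},\qquad A=\log\frac{p_k}{|x_k|},\qquad B=\log\frac{p_k}{|x_j|},\qquad d=\min(A,B).
\]
It is \emph{normalised} if $p_k=1$. At a peak the constraint reads
\begin{equation}\label{eq:peak}
 (x_i-x_j-x_k)^2-4x_jx_k=4p_jp_k .
\end{equation}
Let $\kappa$ lie in a compact subset of $(0,\infty)$ and let $d$ be large. Then a normalised peak of given type and signs is determined continuously by $(\kappa,A,B)$, and $|x_i|=2\kappa+O(e^{-d})$. For type $(1,2,3)$ and $d\to\infty$ the solution starting there approaches, on bounded intervals, the solution
\begin{equation}\label{eq:II}
 x_2=x_3=0,\qquad |x_1|=\frac{2\kappa}{\cosh2\kappa s},\qquad p=(\kappa^2+1-2\kappa\tanh2\kappa s,\ \kappa^2,\ 1).
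\end{equation}

\begin{lem}\label{lem:bounce}
Start from a normalised peak of type $(1,2,3)$ with $\frac54\le\kappa\le\frac52$ and $d$ large. At a time $T$ depending continuously on the data the solution reaches a peak of type $(2,3,1)$. We have
\begin{gather}
 p_1(T)=(\kappa-1)^2+O(e^{-d}),\qquad p_3(T)=1+O(e^{-d}),\label{eq:b1}\\
 J(T)=J(0)+O(1),\qquad \int_0^T\omega\,\d s\lesssim e^{-d/2},\label{eq:b2}
\end{gather}
and the parameters of the new peak satisfy, uniformly as $d\to\infty$,
\begin{equation}\label{eq:b3}
 \kappa^+=\frac1{\kappa-1}+O(e^{-d}),\quad A^+=(1+o(1))\frac{\kappa B}{\kappa-1},\quad B^+=(1+o(1))(A+\kappa B).
\end{equation}
\end{lem}
\begin{proof}
Let $p^*=((\kappa-1)^2,\kappa^2,1)$, fix a small $\nu>0$ and take $d$ large. We split the orbit into three stages.

By \eqref{eq:II}, at a time depending only on $\nu$ we have $|p-p^*|\le\nu$ and $|x_1|\le\nu$. Up to then each $\log|x_i|$ changes by $O_\nu(1)$.

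In the second stage, as long as $|p-p^*|\le2\nu$ and $|x_2|\le\nu$, the logarithmic derivatives of $x_1,x_2,x_3$ are within $O(\nu)$ of
\[
 -2\kappa,\qquad 2(\kappa-1),\qquad -2\kappa(\kappa-1).
\]
Hence $\int|x|^2\,\d s=O(\nu^2)$, and $p$ moves by $O(\nu^2)$. So this stage ends with $|x_2|=\nu$, after a time $(1+O(\nu))B/(2\kappa-2)+O_\nu(1)$. At that moment $x_1,x_3=o(1)$.

In the third stage the solution is close to one with $x_1=x_3=0$. For the latter, $p_1,p_3$ are constant, and $\alpha=p_2-p_1-p_3$ satisfies $\alpha'=-x_2^2=\alpha^2-4p_1p_3$. So $\alpha$ has a simple zero after a further time $O_\nu(1)$. Call it $T$. It is the first time at which $\alpha$ changes sign from positive to negative, so it is independent of $\nu$ and continuous in the data. Adding up the changes of $\log|x_1|$ and $\log|x_3|$, and letting $d\to\infty$ and then $\nu\to0$, gives the formulae for $A^+$ and $B^+$.

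Now keep $\nu$ fixed. On $[0,T]$ all $p_i$ lie between positive constants, so $\omega^2\lesssim e^{-d-cs}$ by \eqref{eq:basic}. Also $\int_0^T|x|\,\d s\lesssim1$, and $|J'|\lesssim|x|$ because $|p_i'|\lesssim|x_i||x|$. This proves \eqref{eq:b2}.

Let $s_*$ be the time in the second stage at which $|x_1|=|x_2|$. We have $x_2^2\le w_3$ before $s_*$ and $x_1^2\le w_3$ after $s_*$, and $\int_0^Tx_3^2\,\d s\lesssim e^{-2d}$. By \eqref{eq:basic}, the variations of $p_3$ on $[0,T]$, of $p_2$ on $[0,s_*]$ and of $p_1$ on $[s_*,T]$ are $O(e^{-d})$. At $s_*$ we have $Q(p)=-Q(x)=O(e^{-d})$ and $p_1<p_2+p_3$. Thus $p_1(s_*)=(\kappa-1)^2+O(e^{-d})$. This gives \eqref{eq:b1} and the formula for $\kappa^+$.
\end{proof}

\subsection{Consideration at the entrance of an era}
A peak of type $(1,2,3)$ with $\kappa$ near $1$ is followed by a long era. To describe it we use
\[
 \xi=|x_2|-|x_3|,\quad X=|x_2|+|x_3|,\quad \eta=p_2-p_3,\quad \Pi=p_2+p_3,\quad R=\sqrt{\xi^2+\eta^2}.
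\]
From \eqref{eq:vac} we get
\begin{gather}
 \xi'=\eta X-p_1\xi,\qquad \eta'=-\xi X+x_1(x_2-x_3),\qquad |p_1'|\le|x_1|(|x_1|+X),\label{eq:era}\\
 (\log|x_1|)'=p_1-\Pi,\qquad(\log|x_2|)'=\eta-p_1,\qquad(\log|x_3|)'=-\eta-p_1,\label{eq:logs}\\
 p_1(2\Pi-p_1)=\eta^2+(x_2-x_3)^2+x_1^2-2x_1(x_2+x_3).\label{eq:con}
\end{gather}
Here $\xi^2\le(x_2-x_3)^2\le X^2=\xi^2+4w_1$ and $w_2+w_3=|x_1|X$.

At a peak we write $\eps=\kappa^2-1$ and $\ell=(A+B)/2$. At a point with $p_1>0$ we write $\lambda=\log(p_1/\sqrt{w_1})$. Below, $N$ is a large integer, $o(1)$ refers to $N\to\infty$, and all estimates are uniform in the admitted data.

\begin{lem}\label{lem:entrance}
Start from a normalised peak of type $(1,2,3)$ with
\[
 \frac1{2N}\le\eps\le\frac2N,\qquad \ell\ge1.9\log N,\qquad \frac25\le\frac AB\le\frac52 ,
\]
and follow the solution for the time $10\log N$. Along this piece $\int\omega\,\d s\lesssim N^{-1/2}$. At its end $p_1>0$ and $\eta>0$. After rescaling the end point to $p_1=1$ we have
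\begin{gather}
 R=(4+o(1))/\eps,\qquad \lambda=\ell-2\log N+O(1),\label{eq:ent}\\
 |\xi|\le N^{0.95},\qquad N^{-30}\le|x_1|\le N^{-7}.\label{eq:free}
\end{gather}
\end{lem}
\begin{proof}
The bound on $A/B$ gives $d\ge\frac47\ell$. Hence $X(0)\le2N^{-1.08}=o(\eps)$. On $[0,3]$ the solution is close to \eqref{eq:II} with $\kappa=1$. Consider the largest initial part of $[0,10\log N]$ on which
\begin{equation}\label{eq:boot}
 X\le\eps,\qquad|\eta|\le2\eps,\qquad|\Pi-2|\le\tfrac14,\qquad |p_1|\le\tfrac14\ \text{ for } s\ge3 .
\end{equation}
There \eqref{eq:II} and \eqref{eq:logs} give $e^{-3s}\le|x_1|\le5e^{-s}$. For $s\ge3$, \eqref{eq:con} gives $|p_1|\le2\eps^2+x_1^2<\frac18$. Consequently $\int(|p_1|+|\eta|)\,\d s\lesssim1$, so $|x_2|$ and $|x_3|$ change by bounded factors. In particular
\[
 X\lesssim N^{-1.08},\qquad -\log\sqrt{w_1}=\ell+O(1).
\]
Since $|p_2'|+|p_3'|\le X(|x_1|+X)$, the momenta $p_2,p_3$ change by $O(N^{-1.08})$. Thus $\eta=(1+o(1))\eps$ and $\Pi=2+o(1)$. All bounds in \eqref{eq:boot} are improved, so they hold on the whole interval.

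At the end $N^{-30}\le|x_1|\le5N^{-10}$, and \eqref{eq:con} yields $p_1=(1+o(1))\eps^2/4$. Division by $p_1$ gives \eqref{eq:ent} and \eqref{eq:free}. The bound on $\int\omega$ follows from $\omega\le X+\sqrt{|x_1|X}$.
\end{proof}

\subsection{Consideration inside an era}
\begin{lem}\label{lem:era}
Start from a point of $\mathcal C$ with $p_1=1$ and $\eta>0$ which satisfies \eqref{eq:free} and
\[
 R=4N+1+2\kappa_0,\qquad 1.49\le\kappa_0\le1.51,\qquad 0\le\lambda\le\log N .
\]
At a time $T>1$ depending continuously on the data the solution reaches a peak of type $(2,3,1)$ with
\[
 p_1=1+O(N^{-6}),\qquad\kappa=\kappa_0+o(1),\qquad d\ge\log N,\qquad J=8N^2(\log N+\lambda+O(1)).
\]
Moreover $\int_0^T\omega\,\d s\lesssim e^{-\lambda}$ and $\omega(1)\ge e^{-\lambda-2}$. Here $\lambda$ always denotes the initial value.
\end{lem}
\begin{proof}
\emph{Step 1: a priori bounds.} Let $[0,T_1)$ be the maximal interval on which $R>2$. Suppose that on an initial part of it $|p_1-1|\le10^{-2}$, $R\le5N$ and $|x_1|\le2N^{-7}$. Then $w_1\le1$, so $X\le R+2\le2R$. By \eqref{eq:con},
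\[
 2p_1(\Pi-p_1)\ge R^2-p_1^2-2|x_1|X,
\]
and hence $\Pi-p_1\ge1$. Now \eqref{eq:logs} and \eqref{eq:era} give
\begin{equation}\label{eq:small}
 |x_1|\le N^{-7}e^{-s},\qquad |x_1|X+|p_1'|\lesssim N^{-6}e^{-s},\qquad p_1=1+O(N^{-6}),
\end{equation}
and
\begin{equation}\label{eq:R}
 R'=-p_1\xi^2/R+O(N^{-6}e^{-s}).
\end{equation}
This improves the three assumed bounds, so they and their consequences hold on $[0,T_1)$. By \eqref{eq:con}, $P$ is comparable to $R^2$ there. Since $(\log\sqrt{w_1})'=-p_1$ and $\xi^2\le R^2$, we also get
\begin{equation}\label{eq:w1}
 e^{-\lambda-2s}\le\sqrt{w_1}\le e^{-\lambda-s/2},\qquad \sqrt{w_1}/R\lesssim1/N .
\end{equation}

Suppose $T_1=\infty$. Then $\xi^2$ is integrable by \eqref{eq:R}, and $\xi'$ is bounded, so $\xi\to0$. Eventually $|\eta|\ge3/2$. By \eqref{eq:logs} one of $|x_2|,|x_3|$ is then unbounded, which contradicts $X\le10N$. Hence $T_1<\infty$ and $R(T_1)=2$.

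\emph{Step 2: counting the bounces.} Put $\iota=\sgn\xi$ and $\rho=((\eta-\iota p_1)^2+\xi^2)^{1/2}$, so that $\rho\ge R/3$. Where $\xi\ne0$, \eqref{eq:era} gives
\[
 \rho\rho'=p_1|\xi|(X-|\xi|)+(\eta-\iota p_1)\big(x_1(x_2-x_3)-\iota p_1'\big).
\]
We have $0\le|\xi|(X-|\xi|)\le2w_1$. By \eqref{eq:small} and \eqref{eq:w1}, the total variation of $\rho$ away from the zeros of $\xi$ is therefore $O(1/N)$. At a zero, $\xi'=\eta X\neq0$. There $\iota$ switches from $-\sgn\eta$ to $\sgn\eta$, and $\rho$ drops by $2p_1=2+O(N^{-6})$.

Initially $\eta=(1+o(1))R$, so $\rho=R-\iota+o(1)$ just after $s=0$. Number the maximal intervals with $\xi>0$ by $n=0,1,\dots$. Whatever the initial sign of $\xi$, on interval $n\le N$ we obtain
\[
 \rho=4(N-n)+2\kappa_0+o(1).
\]
On the preceding interval with $\xi<0$ the value is larger by $2+o(1)$.

Until interval $N$ begins we thus have $R\ge\rho-p_1>3.9$. This interval begins with $\eta=R$, and $\xi$ can return to zero only when $\eta<0$. On it, $R^2\ge\rho^2+p_1^2>9$ as long as $\eta\ge p_1$. Since $R(T_1)=2$, interval $N$ is reached and contains a first time $T$ with $\eta=p_1$. At this time $\xi=2\kappa_0+o(1)$ and $R<3.5$. All earlier zeros of $\eta-p_1$ have $R>3.9$, and $(\eta-p_1)'(T)=-\xi X+o(1)<0$. So $T$ is continuous in the data.

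By \eqref{eq:w1}, $|x_3(T)|=w_1/|x_2|\lesssim N^{-2}$. Hence $|x_2(T)|=2\kappa_0+o(1)$, and \eqref{eq:peak} gives $p_3(T)=\kappa_0^2+o(1)$. This proves the claims about the peak, $\kappa$ and $d$. As $(\log R)'\ge-2$, we have $T>1$. The bounds on $\omega$ follow from \eqref{eq:small}, \eqref{eq:w1} and $N^{-3}\le e^{-\lambda}$.

\emph{Step 3: the value of $J$.} At $s=0$ we have $\Pi=8N^2+O(N)$ by \eqref{eq:con}, and all $\log|x_i|$ are $O(\log N)$. Therefore
\[
 J(0)=\Pi\,(\log P+\lambda)+O(N\log N)=8N^2(2\log N+\lambda+O(1)).
\]
On $[0,T]$ the quantities $p_1'$, $p_2'+x_2^2$ and $p_3'+x_3^2$ are $O(e^{-s})$, while $|\log(P/|x_i|)|\lesssim N^2(1+s)$. By \eqref{eq:J},
\[
 J(T)-J(0)=-\int_0^T\sum_{i=2,3}x_i^2\log\frac P{|x_i|}\,\d s+O(N^2).
\]
Write $\log(P/|x_i|)=\log N+\log(R/N)+\log(R/|x_i|)+O(1)$. Since $|x_i|\le X\le2R\le10N$, the integrand equals $(x_2^2+x_3^2)\log N+O(NX)$. For the first term we use
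\[
 \int_0^T(x_2^2+x_3^2)\,\d s=\Pi(0)-\Pi(T)+O(1)=8N^2+O(N).
\]
For the second, let $\phi$ be the polar angle of $(\eta,\xi)$. By \eqref{eq:era},
\[
 \phi'\ge X-(p_1+|x_1|)X/R\ge X/3 .
\]
By Step 2 the angle increases by $O(N)$, so $\int_0^TX\,\d s\lesssim N$. Thus $J(T)-J(0)=-8N^2\log N+O(N^2)$, as claimed.
\end{proof}

\subsection{Combination of the pieces}
Two more bounces lead from the end of an era to the entrance of the next one.

\begin{cor}\label{cor:return}
Continue the solution of Lemma~\ref{lem:era} by applying Lemma~\ref{lem:bounce} twice. The two bounces add $O(N^{-1/2})$ to $\int\omega$. The final peak depends continuously on the data and satisfies
\begin{equation}\label{eq:ret1}
 \eps=\Big(\frac{\kappa_0-1}{2-\kappa_0}\Big)^2-1+o(1),\qquad\frac25\le\frac AB\le\frac52 .
\end{equation}
If $|\eps|\le2/N$ at this peak, then also
\begin{equation}\label{eq:ret2}
 \ell=16N^2(\log N+\lambda+O(1)).
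\end{equation}
\end{cor}
\begin{proof}
Mark the three successive peaks by no sign, $+$ and $++$. All have $d\ge\log N$, and $1.95\le\kappa^+\le2.05$. So Lemma~\ref{lem:bounce} applies twice. In the scale of Lemma~\ref{lem:era} it gives
\[
 \kappa^{++}=\frac{\kappa-1}{2-\kappa}+O(N^{-1}),\qquad p_k^{++}=(2-\kappa)^2+O(N^{-1}),\qquad J^{++}=J+O(1),
\]
where $(i,j,k)$ is the type of the last peak. By \eqref{eq:b3}, $A^+\le(1+o(1))\kappa^+B^+$. Hence
\[
 \frac{B^{++}}{A^{++}}=(1+o(1))(\kappa^+-1)\Big(1+\frac{A^+}{\kappa^+B^+}\Big)\in[0.9,\,2.2].
\]
This proves \eqref{eq:ret1}. If $|\eps|\le2/N$, then $\kappa=\frac32+O(N^{-1})$ and $p_k^{++}=\frac14+O(N^{-1})$. By the definition of $J$,
\[
 J^{++}=p_k^{++}\big(A^{++}+(1+\eps)B^{++}+O(1)\big)=\tfrac12\ell\,(1+O(N^{-1}))+O(1).
\]
Comparison with Lemma~\ref{lem:era} gives \eqref{eq:ret2}.
\end{proof}

The pieces are joined by a variant of the method of covering relations; compare \cite{ZG04}.

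\begin{lem}\label{lem:chain}
For $n\ge1$ let $Z_n=I_n\times I_n'\times C_n$, where $I_n,I_n'$ are compact intervals and $C_n$ is a non-empty convex subset of a Euclidean space. Let $F_n=(f_n,g_n,h_n):Z_n\to\R^2\times C_{n+1}$ be continuous. Assume:
\begin{itemize}
\item[(i)] $f_n<\min I_{n+1}$ when the first coordinate is one end point of $I_n$, and $f_n>\max I_{n+1}$ when it is the other;
\item[(ii)] at points with $f_n\in I_{n+1}$ we have $g_n<\min I'_{n+1}$ if the second coordinate is $\min I_n'$, and $g_n>\max I'_{n+1}$ if it is $\max I_n'$.
\end{itemize}
Then there are $z_n\in Z_n$ with $F_n(z_n)=z_{n+1}$ for all $n$.
\end{lem}
\begin{proof}
Replace $C_1$ by one of its points and, inductively, $C_{n+1}$ by the convex hull of $h_n(Z_n)$. Now all $Z_n$ are compact. Fix $M$ and write $z_n=(a_n,b_n,c_n)$. Define a self-map of $Z_1\times\dots\times Z_M$ which leaves $c_1,a_M,b_M$ unchanged and, for $n<M$, sends
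\[
 a_n\mapsto\big[a_n\mp(f_n(z_n)-a_{n+1})\big],\qquad b_n\mapsto\big[b_n-(g_n(z_n)-b_{n+1})\big],\qquad c_{n+1}\mapsto h_n(z_n).
\]
The brackets denote the nearest point of $I_n$ and of $I_n'$, respectively. We take the upper sign if $f_n<\min I_{n+1}$ at the left end point of $I_n$, and the lower sign otherwise.

By Brouwer's theorem there is a fixed point. If $f_n(z_n)\ne a_{n+1}$ there, then $a_n$ is an end point and is moved outwards before the projection. This contradicts (i). So $f_n(z_n)=a_{n+1}\in I_{n+1}$, and (ii) gives $g_n(z_n)=b_{n+1}$ in the same way. A diagonal subsequence as $M\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{thm:background}
Let $\gamma(s)>0$ tend to $0$. For every choice of the signs of $x_1,x_2,x_3$ there is a solution of \eqref{eq:vac} in $\mathcal C$ with
\[
 \int_0^\infty\omega\,\d s<\infty,\qquad\limsup_{s\to\infty}\frac{s^2\omega(s)^2}{\gamma(s)}=\infty .
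\]
\end{thm}
\begin{proof}
We may enlarge $\gamma$ and so assume it is non-increasing for large $s$. Choose $L$ such that the $O(1)$ terms in \eqref{eq:ent} and \eqref{eq:ret2} have modulus at most $L-1$. Pick positive integers $n_1<n_2<\dots$ with $\gamma(n_r)\le e^{-3r}$. Put $\lambda_{n_r}=L+r$, and $\lambda_n=L+n$ for all other $n$. Then
\begin{equation}\label{eq:lambda}
 L\le\lambda_n\le L+n,\qquad\sum_ne^{-\lambda_n}<\infty,\qquad\limsup_{n\to\infty} e^{-2\lambda_n}/\gamma(n)=\infty .
\end{equation}
Take $N_1$ large and define
\[
 N_{n+1}=\big\lceil\exp\big(8N_n^2(\log N_n+\lambda_n)\big)\big\rceil .
\]

We use two sequences of boxes. The box $\mathcal E_n$ consists of normalised peaks, with coordinates $(\eps,\ell;A/B)$ subject to
\[
 \frac1{2N_n}\le\eps\le\frac2{N_n},\qquad|\ell-2\log N_n-\lambda_n|\le2L,\qquad\frac25\le\frac AB\le\frac52 .
\]
The box $\mathcal L_n$ consists of points with $p_1=1$ and $\eta>0$, with coordinates $(R,\lambda;\xi,|x_1|)$ subject to \eqref{eq:free} for $N=N_n$ and
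\[
 |R-4N_n-4|\le0.02,\qquad|\lambda-\lambda_n|\le L .
\]
Given the signs, the coordinates determine the point continuously, by \eqref{eq:peak} and \eqref{eq:con}. If $N_1$ is large, Lemma~\ref{lem:entrance} applies on all of $\mathcal E_n$ and Corollary~\ref{cor:return} on all of $\mathcal L_n$. After each use of the corollary we rename the indices so that the final peak has type $(1,2,3)$. The renaming does not depend on the point, so the signs in every box are fixed in advance.

We check the hypotheses of Lemma~\ref{lem:chain} for the sequence $\mathcal E_1,\mathcal L_1,\mathcal E_2,\dots$. The coordinates after the semicolon are mapped into the required convex sets by \eqref{eq:free} and \eqref{eq:ret1}.

\emph{From $\mathcal E_n$ to $\mathcal L_n$.} By \eqref{eq:ent}, the extreme values of $\eps$ give $R=(8+o(1))N_n$ and $R=(2+o(1))N_n$. The extreme values of $\ell$ give $\lambda\le\lambda_n-L-1$ and $\lambda\ge\lambda_n+L+1$. So (i) and (ii) hold.

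\emph{From $\mathcal L_n$ to $\mathcal E_{n+1}$.} By \eqref{eq:ret1}, the extreme values of $R$ give $\eps<-0.05$ and $\eps>0.05$, which is (i). Suppose that $\eps$ lies in the range of $\mathcal E_{n+1}$, so that \eqref{eq:ret2} holds. Put $\ell_*=16N_n^2(\log N_n+\lambda_n)$. For $\lambda=\lambda_n\pm L$ we get $\pm(\ell-\ell_*)\ge16N_n^2$. The $\ell$-range of $\mathcal E_{n+1}$ lies within $3L+n+2<16N_n^2$ of $\ell_*$. This is (ii).

Lemma~\ref{lem:chain} yields one orbit which, up to scaling and renaming, passes through all the boxes in order. Fix its scale. Let $\pi_n$ be the true value of the momentum normalised to $1$ in $\mathcal L_n$. There $P/\pi_n\ge N_n^2$, and $P$ is bounded by \eqref{eq:apriori}, so $1/\pi_n\gtrsim N_n^2$. Let $s_n$ be the time which comes $1/\pi_n$ after the passage through $\mathcal L_n$. By Lemma~\ref{lem:era} it lies within the $n$-th era, and
\[
 s_n\ge1/\pi_n,\qquad s_n\omega(s_n)\ge e^{-\lambda_n-L-2}.
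\]
In particular $s_n\ge n$ for large $n$. So the pieces exhaust $[0,\infty)$, and the second assertion follows from \eqref{eq:lambda}. Finally, summing over the pieces gives
\[
 \int_0^\infty\omega\,\d s\lesssim\sum_n\big(e^{-\lambda_n}+N_n^{-1/2}\big)<\infty .\qedhere
\]
\end{proof}

\section{Scattering and non-scattering theorems}\label{sec3}
We return to an arbitrary Bianchi background and determine when the second limit in \eqref{eq:conj} exists.

\begin{thm}\label{thm:scat}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] If (A4) holds, every solution of \eqref{eq:KG} satisfies \eqref{eq:conj}. The map
\[
 \mathcal S:(u(1),u'(1))\mapsto(u_0,u_1)
\]
is a topological isomorphism of $C_c^\infty(G)^2$ and of $C^\infty(G)^2$.
\item[(b)] For an open dense set of data in $C_c^\infty(G)^2$ there are $c,C>0$ such that
\begin{equation}\label{eq:lower}
 \|u(s)-su_1\|_0\ge c\int_1^sr^2\omega(r)^2\,\d r-C .
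\end{equation}
Thus \eqref{eq:conj2} fails for these data if (A4) fails.
\end{itemize}
\end{thm}
\begin{proof}
(a) For compactly supported data $F=(u(1),u'(1))$ and $T\ge1$ put
\[
 \mathcal S_TF=\big(u(T)-Tu'(T),\,u'(T)\big).
\]
This is a bijection of $C_c^\infty(G)^2$ which commutes with right-invariant vector fields. Both $\mathcal S_T$ and its inverse move supports by at most $r_0$. Since $\Delta_a$ is symmetric, $\mathcal S_T$ preserves the form
\[
 \Omega(F,H)=\langle F_0,H_1\rangle-\langle F_1,H_0\rangle .
\]
We have $\partial_T\mathcal S_TF=(-Tu''(T),u''(T))$. By \eqref{eq:upp} and (A4), $\mathcal S_T$ has a limit $\mathcal S$, and for data supported in a fixed compact set
\begin{equation}\label{eq:ST}
 \|\mathcal S_TF\|_k\lesssim\|F\|_{k+3},\qquad\|(\mathcal S_T-\mathcal S)F\|_k\lesssim\|F\|_{k+3}\int_T^\infty r^2\omega^2\,\d r .
\end{equation}
Also $s\|u'(s)-u_1\|_k\lesssim\int_s^\infty r^2\omega^2\,\d r\to0$. So \eqref{eq:conj} holds with $(u_0,u_1)=\mathcal SF$. The limit $\mathcal S$ preserves $\Omega$ and is therefore injective.

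Since \eqref{eq:W} is one-sided, we obtain the inverse by duality. Given $F$, let $F^T=\mathcal S_T^{-1}F$. These functions are supported in one compact set. For any product $Z$ of right-invariant vector fields,
\[
 \Omega(ZF^T,H)=\Omega(ZF,\mathcal S_TH).
\]
By \eqref{eq:ST} with $k=0$, the family $ZF^T$ converges in $H^{-3}$ as $T\to\infty$, with norm $\lesssim\|ZF\|_0$. The right-invariant fields form a frame. Hence $F^T$ converges in every $H^k$ to some $F^\infty$, and $\|F^\infty\|_k\lesssim\|F\|_{k+3}$. Now \eqref{eq:ST} gives $\mathcal SF^\infty=\lim\mathcal S_TF^T=F$. So $\mathcal S$ is an isomorphism of $C_c^\infty(G)^2$.

Both $\mathcal S$ and $\mathcal S^{-1}$ move supports by at most $r_0$. Using a locally finite partition of unity, they extend to mutually inverse continuous operators on $C^\infty(G)^2$. By finite propagation speed the extension of $\mathcal S$ gives the limits in \eqref{eq:conj}.

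(b) Let $\Gamma$ be the Gram matrix $\langle e_iu_1,e_ju_1\rangle$. By \eqref{eq:upp}, $\det\Gamma$ is a continuous polynomial function of the data. To see that it is not identically zero, choose $f\in C_c^\infty(G)$ with $e_1f,e_2f,e_3f$ linearly independent. Solve \eqref{eq:KG} with $u(s_0)=s_0f$ and $u'(s_0)=f$. By \eqref{eq:upp},
\[
 \|u_1-f\|_1\lesssim\int_{s_0}^\infty r\omega^2\,\d r\to0\qquad(s_0\to\infty).
\]
Hence $\Gamma$ is positive definite for an open dense set of data.

For such data put $\psi(s)=\langle u(s)-su_1,u_1\rangle$. We know that $\psi'\to0$ and that $u(s)/s\to u_1$ in $H^1$. Since $V^2\le\omega^3$ and $\omega\to0$, we get for $s\ge s_1$, with $s_1$ large,
\[
 \psi''=-W^{ij}\langle e_iu,e_ju_1\rangle-m^2V^2\langle u,u_1\rangle=-s\big(W^{ij}\Gamma_{ij}+o(\omega^2)\big)\le-cs\omega^2 .
\]
Thus $\psi'(s)\ge c\int_s^\infty r\omega^2\,\d r$, and
\[
 \psi(s)\ge\psi(s_1)+c\int_{s_1}^s(r-s_1)\,r\,\omega^2\,\d r .
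\]
The Cauchy--Schwarz inequality gives \eqref{eq:lower}. The supports stay in one compact set, so unboundedness in $L^2$ excludes \eqref{eq:conj2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may enlarge $\gamma$ so that $s\gamma(s)\to\infty$. Take the spacetime given by Theorem~\ref{thm:background}, with the signs belonging to $G$. It is Ricci-flat and satisfies (A1)--(A3). By \eqref{eq:mono}, $\int_1^sr^2\omega^2\,\d r\gtrsim s^3\omega(s)^2$ for $s\ge2$. For the data of Theorem~\ref{thm:scat}(b) we conclude that
\[
 \frac{\|u(s)-su_1\|_0}{s\gamma(s)}\ge c\,\frac{s^2\omega(s)^2}{\gamma(s)}-o(1),
\]
and the right-hand side is unbounded as $s\to\infty$.
\end{proof}

\section{Applications}\label{sec4}
By Theorem~\ref{thm:scat}, scattering on a given background is decided by the decay of $\omega$ alone.

\begin{expl}
For a non-flat vacuum Kasner metric $a=\diag(t^{2k_1},t^{2k_2},t^{2k_3})$ we have $V=t$, $s=-\log t$ and $\omega=e^{-(1-\max k_i)s}$. We recover the known scattering in the smooth category, and blow-up at the rate $|\log t|$ wherever $u_1\neq0$; compare \cite{AFF19}, \cite{Rin20}, \cite{Li24}.\hfill$\square$
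\end{expl}

At a typical oscillatory singularity the rate of blow-up is different.

\begin{thm}\label{thm:ae}
For Lebesgue almost all data in $\mathcal C$, the vacuum spacetime of type VIII or IX satisfies
\begin{equation}\label{eq:ae}
 \omega(s)=\exp\big(-s^{1/2+o(1)}\big),\qquad s=|\log(t-t_-)|^{2+o(1)} .
\end{equation}
Hence Theorem~\ref{thm:scat}(a) applies, and every pair $(u_0,u_1)\in C^\infty(G)^2$ belongs to exactly one solution. At each point of $G$ with $u_1\ne0$ we have $|u|=|\log(t-t_-)|^{2+o(1)}$, and at each other point $u$ converges.
\end{thm}
\begin{proof}
Put $q_i=-\frac12\log w_i$. Then $q_i'=p_i$ and $\log|x_i|=q_i-q_j-q_k$. We show that almost surely $q_i=s^{1/2+o(1)}$ for each $i$. This gives \eqref{eq:ae}, since $V^2=e^{-q_1-q_2-q_3}$ and $t-t_-=\int_s^\infty V\,\d r$.

\emph{Step 1: a volume estimate.} In the coordinates $(q,p)$ the flow $\Phi_s$ preserves Lebesgue measure and $Q(p)+Q(x)$. So it preserves $\mu=\delta(Q(p)+Q(x))\,\d q\,\d p$, which is a smooth positive measure on $\mathcal C$. Fix a compact set $\mathcal B\subset\mathcal C$. As $V\to0$ uniformly on orbits from $\mathcal B$, the sets $\Phi_s\mathcal B$ and $\mathcal B$ are disjoint for large $s$. A given point therefore lies in $\Phi_s\mathcal B$ only for $s$ in a set of uniformly bounded diameter. For measurable $\mathcal A\subset\mathcal C$ this yields
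\begin{equation}\label{eq:wander}
 \int_0^\infty\mu\{z\in\mathcal B:\Phi_sz\in\mathcal A\}\,\d s=\int_0^\infty\mu(\mathcal A\cap\Phi_s\mathcal B)\,\d s\lesssim\mu(\mathcal A).
\end{equation}

Let $T\ge2$ and $\log T\le K\le M$. Let $Y(T,K,M)$ be the set of $z\in\mathcal B$ with $\min q_i(T)\le K$ and $\max q_i(T)\le M$. We claim that
\begin{equation}\label{eq:Y}
 \mu(Y(T,K,M))\lesssim K^{5/2}M^{3/2}T^{-2}.
\end{equation}
By symmetry it suffices to treat $q_3(T)\le K$. By \eqref{eq:apriori}, $p_i\ge-C/(1+s)$. Hence on $[T/2,T]$ we have $q_i\ge-C\log T$ and
\[
 |q_3|\lesssim K,\qquad|q_i|\lesssim M,\qquad\int_{T/2}^T|p_3|\,\d s\lesssim K,\qquad\int_{T/2}^TP\,\d s\lesssim M .
\]
The constraint gives
\begin{equation}\label{eq:xbound}
 |x|^2\le P^2/3+6\omega^2 .
\end{equation}
So $\log|x_i|\le C\log T$, and therefore $|q_1-q_2|\lesssim K$. By Chebyshev's inequality the orbit spends half of $[T/2,T]$ in the set
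\[
 \mathcal A=\big\{|q_3|,|q_1-q_2|\le CK,\ \ |q_1+q_2|\le CM,\ \ |p_3|\le CK/T,\ \ 0<P\le CM/T\big\}.
\]
To estimate $\mu(\mathcal A)$, fix $q$ and use the coordinates $(p_1-p_2,P,p_3)$. By \eqref{eq:Qp}, integration of the delta function in $p_1-p_2$ gives $(2p_3P-3p_3^2-Q(x))_+^{-1/2}$. Integration in $P$ then gives at most $C(M/T)^{1/2}|p_3|^{-1/2}$, and integration in $p_3$ gives at most $C\sqrt{KM}/T$. Thus $\mu(\mathcal A)\lesssim K^2M\sqrt{KM}/T$. Now \eqref{eq:Y} follows from \eqref{eq:wander}.

\emph{Step 2: a first decay rate.} Take $T=2^n$, $K=T^{1/6}$ and $M=CT$, with $C$ so large that the condition on $\max q_i$ always holds. The bound in \eqref{eq:Y} is $O(T^{-1/12})$. By the Borel--Cantelli lemma and $p_i\ge-C/(1+s)$, almost every orbit has $\min q_i\gtrsim s^{1/6}$ for large $s$.

Consider such an orbit; in the rest of this step constants may depend on it. If $|x_i|>P$, then $x_i^2\lesssim\omega^2$ by \eqref{eq:xbound}. Also $|\log(P/|x_i|)|\lesssim1+s$. So \eqref{eq:basic} and \eqref{eq:J} give $J'\le C(1+s)\omega^2$, and $J$ is bounded above. The function $D=-Q(q)$ satisfies $D'=2J-2P\log P$. Hence $D\lesssim s$ for large $s$.

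At a given large time, order the indices so that $q_1\le q_2\le q_3$. Then $-q_1\le q_3-q_1-q_2=\log|x_3|\le C$. Therefore $q_3\le3q_2$ and
\[
 D=4q_1q_2-(q_3-q_1-q_2)^2\ge3q_1q_2\ge q_1q_3 .
\]
We have shown that almost surely, for large $s$,
\begin{equation}\label{eq:product}
 \min q_i(s)\cdot\max q_i(s)\lesssim s .
\end{equation}

\emph{Step 3: the exponent $1/2$.} Fix $0<\beta<1/3$. Suppose that an orbit as in Step 2 has $\min q_i(T)\le T^{1/2-\beta}$ for a large $T=2^n$. By \eqref{eq:product} it lies in $Y(T,K,K^{-1}T\log T)$ for some power of two $K$ with $\log T\le K\le2T^{1/2-\beta}$. By \eqref{eq:Y} the union of these sets has measure
\[
 \lesssim\sum_KK\,T^{-1/2}(\log T)^{3/2}\lesssim T^{-\beta}(\log T)^{3/2}.
\]
This is summable in $n$. Letting $\beta\to0$ along a sequence, we obtain $\min q_i\ge s^{1/2-o(1)}$ almost surely. The matching upper bound on $\max q_i$ follows from \eqref{eq:product}.
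\end{proof}

\end{document}
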